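\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sq}{sq}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The ternary divisor function along quadratic polynomials]{Heegner points and the ternary divisor function along quadratic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an asymptotic formula, with a power saving, for the sum of the ternary divisor function $\tau_3(n^2+k)$ over $n\le x$, for almost all $k\le x^{1/3+\delta}$. Previously no such formula was available with the range of $k$ shorter than the range of $n$ by any power. More precisely, the formula holds for all positive $k\le x^{2/3-\delta}$ with $O(x^{1/3+\delta})$ exceptions, and $n^2$ may be replaced by $an^2+bn$ for fixed $a\ge1$ and $b$. The proof rests on the fact that Heegner points of different discriminants are well spaced on $X_0(q)$, on average over the level $q$.
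\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\tau_j(N)$ be the number of ways of writing $N$ as an ordered product of $j$ positive integers. It is a classical problem to evaluate $\sum_{n\le x}\tau_j(f(n))$ for an irreducible quadratic polynomial $f$. The case $j=2$ is well understood. Hooley \cite{H} obtained an asymptotic formula with a power saving by means of Kloosterman sums, and Bykovski\u{\i} \cite{By} reduced the error term to $O(x^{2/3+\varepsilon})$ using automorphic forms. For $j=3$ no asymptotic formula is known for any irreducible quadratic $f$. The difficulty is that one must count values $f(n)$ divisible by moduli as large as $x^{4/3}$, although there are only $x$ values in all. For polynomials in two variables, Friedlander and Iwaniec \cite{FI} succeeded in summing $\tau_3$ over the sequence $m^2+n^6$, which has about $X^{2/3}$ terms up to $X$.

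A natural way to approach the problem is to let the constant term vary, and to ask for an asymptotic formula for
\begin{equation}\label{eq:thesum}
\sum_{n\le x}\tau_3(n^2+k)
\end{equation}
for almost all $k\le K$, with $K$ as small as possible in terms of $x$. There is a threshold at $K=x$. Above it, the numbers $n^2+k$ fill up an interval and the circle method applies. Baier and Zhao \cite{BZ} treated the von Mangoldt function in this way for $K\ge x^{1+\varepsilon}$. Below it, the sequences belonging to different $k$ are essentially disjoint and their union is sparse. Grimmelt, Merikoski, Pandey and Pascadi \cite{GMPP} recently crossed this threshold for the von Mangoldt and M\"obius functions. They obtain asymptotic results for $K=x^{1-o(1)}$, and a lower bound of the correct order for the number of primes when $K=x^{4/5}$. They also point out that for $\tau_3$ not even an almost-all result is known beyond the threshold. In this paper we prove such a result, with $K$ as small as $x^{1/3+\delta}$.

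\subsection{Main results}
Fix integers $a\ge1$ and $b$, and for $k>b^2$ put
\[
f_k(n)=an^2+bn+k,\qquad \rho_k(d)=\#\{\nu \bmod d:\ f_k(\nu)\equiv0 \bmod d\}.
\]
In Section \ref{sec:main} we define a quadratic polynomial $P_k$, depending only on $f_k$, whose coefficients are $O(k^\varepsilon)$. Its leading coefficient is $2C_k$, where
\begin{equation}\label{eq:Ck}
C_k=\prod_p\Big(1-\frac1p\Big)^2\sum_{j\ge0}\frac{(j+1)\rho_k(p^j)}{p^j}.
\end{equation}
For a smooth function $W$ supported in a fixed compact subset of $(0,\infty)$, let
\[
E_k(x,W)=\sum_n\tau_3(f_k(n))W\Big(\frac nx\Big)-\int_0^\infty P_k(\log t)W\Big(\frac tx\Big)\,dt .
\]
We write $\|W\|$ for the sum of the sup norms of $W,W',\dots,W^{(m)}$, where $m$ is a sufficiently large absolute constant.

\begin{theorem}\label{thm:main}
Let $b^2+1\le K\le x$, and let $\cK$ be any set of integers in $[K,2K]$. Then
\begin{equation}\label{eq:main}
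\sum_{k\in\cK}|E_k(x,W)|\ll \|W\|\,x^{\varepsilon}\big(x^{7/6}|\cK|^{1/2}+x^{5/6}K^{1/4}|\cK|\big).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:main}
For every $0<\delta<1/10$ there is $\eta>0$ such that
\begin{equation}\label{eq:asymp}
\sum_{n\le x}\tau_3(an^2+bn+k)=\int_1^xP_k(\log t)\,dt+O(x^{1-\eta})
\end{equation}
for all but $O(x^{1/3+\delta})$ of the integers $k$ with $b^2<k\le x^{2/3-\delta}$. In particular, if $x^{1/3+2\delta}\le K\le x^{2/3-\delta}$, then \eqref{eq:asymp} holds for all but $O(Kx^{-\delta})$ positive integers $k\le K$.
\end{corollary}

\begin{proof}
Outside two intervals of length $O(x^{1-2\eta})$, the indicator function of $[1,x]$ agrees with a sum of $O(\log x)$ bounded functions $W_i(t/x_i)$, where $x^{1-2\eta}\le x_i\le x$, the $W_i$ are supported in $[1/2,2]$, and $\|W_i\|\ll x^{2m\eta}$. By the divisor bound, the two intervals contribute $O(x^{1-2\eta+\varepsilon})$ to either side of \eqref{eq:asymp}. Given $i$ and $K\le x^{2/3-\delta}$, let $\cK$ consist of the $k\in[K,2K]$ with $|E_k(x_i,W_i)|>x^{1-2\eta}$. Theorem \ref{thm:main} gives
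\[
|\cK|\ll x^{2(m+1)\eta+\varepsilon}\big(x^{1/6}|\cK|^{1/2}+x^{-\delta/4}|\cK|\big).
\]
We take $\varepsilon=2(m+1)\eta=\delta/10$. The second term can then be absorbed on the left, and $|\cK|\ll x^{1/3+2\delta/5}$. It remains to sum over $i$ and dyadic $K$.
\end{proof}

The left side of \eqref{eq:asymp} is at least $\lfloor x\rfloor$, so this is a genuine asymptotic formula. Since $\cK$ is arbitrary, the shifts may be taken from a short interval, from the primes, or from any other subset of $[1,x^{2/3-\delta}]$ with at least $x^{1/3+2\delta}$ elements.

The exponent $1/3$ has a simple meaning. When $K=x^{1/3}$, there are as many values $f_k(n)$ as there are moduli up to $x^{4/3}$. In terms of $X=x^2$ these values form a set of size $X^{2/3}$, the same density as in \cite{FI}. The restriction $k\le x^{2/3-\delta}$ comes from the method, as explained below. Our results do not give an asymptotic formula for any individual polynomial.

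Theorem \ref{thm:main} is deduced from an estimate for the remainders
\[
R_k(d)=\sum_{\substack{n\\ d\mid f_k(n)}}W\Big(\frac nx\Big)-\frac{\rho_k(d)}{d}\int_0^\infty W\Big(\frac tx\Big)\,dt,
\]
summed smoothly over the multiples of a second modulus.

\begin{theorem}\label{thm:level}
Let $K$ and $\cK$ be as in Theorem \ref{thm:main}, let $1\le Q,D\le x^2$, and let $V$ be smooth and supported in a fixed compact subset of $(0,\infty)$. Then
\begin{multline}\label{eq:level}
\sum_{k\in\cK}\sum_{q\le Q}\Big|\sum_{d\equiv0\bmod q}V\Big(\frac dD\Big)R_k(d)\Big|\\
\ll\|V\|\,\|W\|\,x^{1/2+\varepsilon}\big(Q+D^{1/2}\big)^{1/2}\big(Q|\cK|+K^{1/2}|\cK|^2\big)^{1/2}.
\end{multline}
\end{theorem}

The trivial bound is $x^{1+\varepsilon}|\cK|$. Suppose that $D\le Q^2$. For a single $k$, the estimate \eqref{eq:level} is then non-trivial for $Q$ up to $x^{1/2-\delta}$. Results of that kind go back to Duke, Friedlander and Iwaniec \cite{DFI}. They were made uniform in $k$ by Grimmelt and Merikoski \cite{GM}, who use the average over the level to count close pairs of Heegner points of one discriminant. We use the same device for all the discriminants together. The gain is that $Q$ may be taken almost as large as $\min\big((x|\cK|)^{1/2},xK^{-1/2}\big)$.

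\subsection{Overview}
We sketch the argument for $f_k(n)=n^2+k$, with $k$ running over all of $[K,2K]$. The hardest part of \eqref{eq:thesum} counts the solutions of
\[
quv=n^2+k,\qquad q\asymp u\asymp v\asymp x^{2/3}.
\]
For given $q$ we expect about $xK/q$ of them. Each solution determines a point $z=(n+i\sqrt k)/(qu)$ of the upper half-plane $\HH$. These are Heegner points of level $q$, and modulo $\Gamma_0(q)$ there are about $K^{1/2}$ of them for each $k$. The size conditions say that $z$ lies in a certain thin horizontal box, of hyperbolic area $xK^{-1/2}$. This box is essentially the same for every $k\in[K,2K]$.

Let $\cP$ be the function on $\Gamma_0(q)\backslash\HH$ obtained by periodizing the box and subtracting the expected contribution. The total error for the level $q$ is at most the sum of $|\cP(z)|$ over all the Heegner points, of which there are about $K^{3/2}$. On average over $q$, the spectral large sieve shows that $\|\cP\|_2^2$ is no larger than the area of the box. If the points were separated from one another, Cauchy's inequality would bound the error by
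\begin{equation}\label{eq:sketch}
(K^{3/2})^{1/2}(xK^{-1/2})^{1/2}=(xK)^{1/2}.
\end{equation}
This is smaller than $xK/q$ when $K>q^2/x=x^{1/3}$. Applied to each $k$ separately, the same inequality gives only $x^{1/2}K$.

It remains to show that points belonging to different $k$ do not cluster. Two nearby points correspond to binary quadratic forms of determinants $k$ and $k'$, whose inner product is an integer $t\ll K$. If both have level $q$, then $q$ divides $t^2-4kk'$, which vanishes only when the points coincide. Thus a given pair of forms can be close on only $O(K^\varepsilon)$ of the curves $X_0(q)$. The number of close pairs is therefore about $K^{3/2}+K^3/q$ on average, as it would be for random points on a surface of area $q$. The term $K^{3/2}$ leads to \eqref{eq:sketch}. The term $K^3/q$ is harmless as long as the box has larger area than the surface, that is, for $K<x^{2/3}$.

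\subsection{Notation}
The letter $\varepsilon$ stands for a small positive number whose value may change from line to line. Implied constants may depend on $\varepsilon$, $a$, $b$ and the fixed compact sets supporting the smooth functions. We assume that $x$ is large. We write $e(t)=e^{2\pi it}$ and $\widehat W(\xi)=\int W(t)e(-\xi t)\,dt$. The largest integer whose square divides $N$ is denoted by $\sq(N)$. Points of $\HH$ are written $z=\xi+iy$, the hyperbolic distance is $\dist$, the measure is $d\mu=y^{-2}d\xi\,dy$, and the Laplacian is $\cL=-y^2(\partial_\xi^2+\partial_y^2)$. Matrix groups are taken modulo $\pm1$.

\section{Automorphic forms}

\subsection{The spectral decomposition}
We refer to \cite{I} for the following facts. The space $L^2(\Gamma_0(\ell)\backslash\HH,d\mu)$ is spanned by the constants, an orthonormal system of Maass cusp forms $u_j$ with eigenvalues $\frac14+t_j^2$, and the Eisenstein series $E_{\mathfrak c}(z,\frac12+it)$ attached to the cusps $\mathfrak c$. We write
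\[
u_j(z)=y^{1/2}\sum_{h\ne0}c_j(h)K_{it_j}(2\pi|h|y)e(h\xi),
\]
and we denote by $c_{\mathfrak c}(h,t)$ the corresponding coefficients of $E_{\mathfrak c}(z,\frac12+it)$. Either $t_j$ is real, or $u_j$ is \emph{exceptional}, meaning that $t_j=i\theta_j$ with $\theta_j>0$. By Selberg's theorem, $\theta_j\le1/4$.

We will also use the following local estimate: every smooth function $F$ on $\HH$ satisfies
\begin{equation}\label{eq:sobolev}
|F(z)|\ll\int_{\dist(z,w)\le1}\big(|F(w)|+|\cL^2F(w)|\big)\,d\mu(w).
\end{equation}
To see this, take a fundamental solution of $\cL^2$ at $z$, which is locally bounded, multiply it by a smooth cutoff equal to $1$ near $z$, and integrate by parts against $\cL^2F$. The implied constant is independent of $z$ because $\HH$ is homogeneous.

\subsection{The spectral large sieve}
We need two inequalities of Deshouillers and Iwaniec.

\begin{lemma}[{\cite[Theorem 2]{DI}}]\label{lem:DI2}
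For $\ell\ge1$, $T\ge1$, $N\ge1/2$ and complex numbers $a_h$ supported on $N<h\le2N$, we have
\[
\sum_{\substack{t_j\in\R\\|t_j|\le T}}\frac{|\sum_ha_hc_j(h)|^2}{\cosh\pi t_j}
+\sum_{\mathfrak c}\int_{-T}^T\frac{|\sum_ha_hc_{\mathfrak c}(h,t)|^2}{\cosh\pi t}\,dt
\ll\Big(T^2+\frac{N^{1+\varepsilon}}{\ell}\Big)\sum_h|a_h|^2 .
\]
\end{lemma}

\begin{lemma}[{\cite[Theorem 7]{DI}}]\label{lem:DI7}
For $L,N,X\ge1$ we have
\[
\sum_{\ell\le L}\ \sum_{\substack{u_j\text{ \rm exceptional}\\ \text{\rm for }\Gamma_0(\ell)}}X^{4\theta_j}\Big|\sum_{1\le h\le N}c_j(h)\Big|^2\ll(LN)^\varepsilon\big(L+N+N^{1/2}X\big)N .
\]
\end{lemma}

The reflection $z\mapsto-\bar z$ normalizes $\Gamma_0(\ell)$, so both lemmas remain true for the coefficients of index $-h$.

\section{Binary quadratic forms}

By a \emph{form} we mean a positive definite form
\[
v=[A,B,C]=AX^2+2BXY+CY^2,\qquad A,B,C\in\Z .
\]
Its determinant is $\det v=AC-B^2$, its content is $\gcd(A,B,C)$, and its Heegner point is $z_v=(-B+i\sqrt{\det v})/A$. The group $SL_2(\Z)$ acts by change of variables, and $z_{v\circ\gamma}=\gamma^{-1}z_v$. For two forms of determinants $\Delta$ and $\Delta'$, put $\langle v,v'\rangle=AC'+A'C-2BB'$. A direct calculation gives
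\begin{equation}\label{eq:pencil}
\det(\lambda v+\lambda'v')=\Delta\lambda^2+\langle v,v'\rangle\lambda\lambda'+\Delta'\lambda'^2,
\qquad
\cosh\dist(z_v,z_{v'})=\frac{\langle v,v'\rangle}{2\sqrt{\Delta\Delta'}} .
\end{equation}
A \emph{root} of $v$ modulo $\ell$ is a point $(X:Y)\in\mathbb P^1(\Z/\ell\Z)$ with $v(X,Y)\equiv0\bmod\ell$.

\begin{lemma}\label{lem:roots}
A form of determinant $\Delta$ has $O\big(\ell^\varepsilon\gcd(\ell,\sq(\Delta))\big)$ roots modulo $\ell$. Two forms of determinants $\Delta,\Delta'$ with $\langle v,v'\rangle=t$ have $O\big(\ell^\varepsilon\sq(\gcd(\Delta,t,\Delta'))\big)$ common roots modulo $\ell$.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem, it is enough to prove both bounds for $\ell=p^j$, with an absolute constant in place of $\ell^\varepsilon$.

There are at most $2p^j$ points in $\mathbb P^1(\Z/p^j\Z)$. Write $v=p^gv_0$, where $v_0=[A_0,B_0,C_0]$ has content prime to $p$, and let $p^e$ be the exact power of $p$ in $\sq(\det v_0)$. For the first assertion we must show that there are $O(p^{g+e})$ roots, and we may assume $j>g$. Each root of $v_0$ modulo $p^{j-g}$ gives $p^g$ roots of $v$ modulo $p^j$. By symmetry it suffices to count the roots of $v_0$ of the shape $(X:1)$. If $p\nmid A_0$, they satisfy $(A_0X+B_0)^2\equiv-\det v_0$, which has at most $4p^e$ solutions. If $p\mid A_0$ and $p\nmid B_0$, Hensel's lemma gives at most $4$ solutions (for $p=2$, either there are none or we may first divide by $2$). If $p$ divides $A_0$ and $B_0$, there are none.

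For the second assertion, a common root is a root of each of $v$, $v'$ and $v+v'$. Their determinants are $\Delta$, $\Delta'$ and $\Delta+t+\Delta'$, and one of these has the same $p$-adic valuation as $\gcd(\Delta,t,\Delta')$. We apply the first assertion to that form.
\end{proof}

The next result is the arithmetic input to Linnik's basic lemma. It goes back to Venkov and Pall.

\begin{lemma}\label{lem:linnik}
Let $\Delta,\Delta',t$ be positive integers with $t^2\ne4\Delta\Delta'$. The number of $SL_2(\Z)$-orbits of pairs of forms $(v,v')$ with $\det v=\Delta$, $\det v'=\Delta'$ and $\langle v,v'\rangle=t$ is
\[
\ll(\Delta\Delta't)^\varepsilon\sq(\gcd(\Delta,t,\Delta')).
\]
\end{lemma}

\begin{proof}
Let $\mathcal Q$ be a fixed non-degenerate integral ternary quadratic form. By \cite[Proposition 3.4]{ELMV}, a non-degenerate binary form $a_1X^2+a_2XY+a_3Y^2$ has
\[
\ll\sq(\gcd(a_1,a_2,a_3))\max_i|a_i|^\varepsilon
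\]
representations by $\mathcal Q$, modulo $SO_{\mathcal Q}(\Z)$. In view of \eqref{eq:pencil}, we apply this with $\mathcal Q=AC-B^2$ and $(a_1,a_2,a_3)=(\Delta,t,\Delta')$. The image of $SL_2(\Z)$ has finite index in $SO_{\mathcal Q}(\Z)$.
\end{proof}

\section{Poisson summation and Poincar\'e series}\label{sec:poisson}

In this section we begin the proof of Theorem \ref{thm:level}. We normalize $\|V\|=\|W\|=1$. Only a bounded number of derivatives of $V$ and $W$ will be used. Splitting the sum over $n$ into residue classes and applying Poisson summation, we find
\begin{equation}\label{eq:poisson}
R_k(d)=\frac xd\sum_{\substack{\nu\bmod d\\ d\mid f_k(\nu)}}\ \sum_{h\ne0}\widehat W\Big(\frac{hx}d\Big)e\Big(\frac{h\nu}d\Big).
\end{equation}
If $D\le x^{3/4}$, then $R_k(d)\ll x^{-10}$ for $d\ll D$, and \eqref{eq:level} is trivial. From now on we assume that $D>x^{3/4}$, and we set
\begin{equation}\label{eq:HY}
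H=\frac Dx,\qquad Y=\frac{K^{1/2}}{D}.
\end{equation}
Note that $Y\le1$ and $HY=K^{1/2}/x\le1$.

By a \emph{weight} we mean a smooth function $\phi(\alpha,\beta)$ on $(0,\infty)\times\R$, supported where $\alpha$ lies in a fixed compact set, and satisfying
\[
\partial_\alpha^i\partial_\beta^j\phi(\alpha,\beta)\ll(1+|\beta|)^{-J}
\]
for all $i,j,J$ up to a sufficiently large absolute constant. To a weight and a level $\ell$ we attach the Poincar\'e series
\begin{equation}\label{eq:Pdef}
\cP_{\ell,\phi}(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(\ell)}\ \sum_{h\ne0}\phi\Big(\frac{\im\gamma z}{Y},\frac hH\Big)e(h\re\gamma z),
\end{equation}
where $\Gamma_\infty$ is the group of integer translations. This function is smooth and compactly supported on $\Gamma_0(\ell)\backslash\HH$, and it is orthogonal to the constants. Moreover,
\begin{equation}\label{eq:laplace}
\cL\cP_{\ell,\phi}=\cP_{\ell,\phi^*},\qquad\phi^*=-\alpha^2\partial_\alpha^2\phi+(2\pi HY\alpha\beta)^2\phi ,
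\end{equation}
and $\phi^*$ is again a weight because $HY\le1$.

Put $\Delta_k=4ak-b^2$, so that $3K\le\Delta_k\le8aK$ for $k\in\cK$. Let $\cV_\ell$ be the set of forms $[A,B,C]$ with $\ell\mid A$ whose determinant is $\Delta_k$ for some $k\in\cK$. This set is stable under $\Gamma_0(\ell)$, so
\[
N_\ell(w)=\#\{v\in\cV_\ell:\ \dist(z_v,w)\le1\}
\]
is a function on $\Gamma_0(\ell)\backslash\HH$. We write $\|\cdot\|_\ell$ for the norm in $L^2(\Gamma_0(\ell)\backslash\HH,d\mu)$.

\begin{lemma}\label{lem:cauchy}
The left side of \eqref{eq:level} is
\[
\ll\frac1H\Big(\sum_{\ell\le aQ}\|N_\ell\|_\ell^2\Big)^{1/2}\sup_\phi\Big(\sum_{\ell\le aQ}\|\cP_{\ell,\phi}\|_\ell^2\Big)^{1/2},
\]
where $\phi$ runs over a family of weights with uniformly bounded implied constants.
\end{lemma}

\begin{proof}
Fix $k$ and $q$, and put $\ell=aq$ and $\Gamma=\Gamma_0(\ell)$. To integers $d\ge1$ and $\nu$ with $q\mid d\mid f_k(\nu)$ we attach the form
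\[
v=\big[2ad,\ -(2a\nu+b),\ 2f_k(\nu)/d\big],\qquad z_v=\frac{2a\nu+b+i\sqrt{\Delta_k}}{2ad}.
\]
This is a bijection onto the set $\mathcal U_{k,q}$ of forms $[A,B,C]$ of determinant $\Delta_k$ with
\[
2aq\mid A,\qquad B\equiv-b\bmod 2a,\qquad 2\mid C .
\]
These three conditions together are preserved by $\Gamma$. For fixed $q$, the sets $\mathcal U_{k,q}$ are disjoint subsets of $\cV_\ell$. The group $\Gamma_\infty$ acts by $\nu\mapsto\nu+d$.

Let $W_1(t)=W(t-b/(2ax))$, so that $\widehat W(hx/d)e(h\nu/d)=\widehat{W_1}(hx/d)e(h\re z_v)$. Let $r_k=(\Delta_k/K)^{1/2}/(2a)$, which lies in $[1/(2a),2]$. Then $\im z_v/Y=r_kD/d$. If we define
\[
\phi_r(\alpha,\beta)=\frac\alpha r\,V\Big(\frac r\alpha\Big)\widehat{W_1}\Big(\frac{\alpha\beta}r\Big),
\]
then \eqref{eq:poisson} gives
\begin{align*}
\sum_{d\equiv0\bmod q}V\Big(\frac dD\Big)R_k(d)
&=\frac1H\sum_{v\in\mathcal U_{k,q}/\Gamma_\infty}\ \sum_{h\ne0}\phi_{r_k}\Big(\frac{\im z_v}Y,\frac hH\Big)e(h\re z_v)\\
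&=\frac1H\sum_{v\in\mathcal U_{k,q}/\Gamma}\frac{\cP_{\ell,\phi_{r_k}}(z_v)}{|\Gamma_v|},
\end{align*}
where $\Gamma_v$ is the stabilizer of $v$. The dependence of the weight on $k$ is removed by the inequality
\[
|\cP_{\ell,\phi_{r_k}}(z)|\le|\cP_{\ell,\phi_1}(z)|+\int_{1/(2a)}^2|\cP_{\ell,\partial_r\phi_r}(z)|\,dr,
\]
in which $\phi_1$ and the $\partial_r\phi_r$ are weights independent of $k$ and $q$. For any such weight $\phi$, it follows from \eqref{eq:sobolev} and unfolding that
\[
\sum_{v\in\cV_\ell/\Gamma}\frac{|\cP_{\ell,\phi}(z_v)|}{|\Gamma_v|}
\ll\int_{\Gamma\backslash\HH}\big(|\cP_{\ell,\phi}|+|\cL^2\cP_{\ell,\phi}|\big)N_\ell\,d\mu .
\]
We now use \eqref{eq:laplace}, sum over $q$, and apply Cauchy's inequality.
\end{proof}

\section{The mean square of the Poincar\'e series}

\begin{lemma}\label{lem:poincare}
Let $L\ge1$, $0<Y\le1$ and $0<H\le1/Y$. For every weight $\phi$ we have
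\[
\sum_{\ell\le L}\|\cP_{\ell,\phi}\|_\ell^2\ll\Big(\frac LY\Big)^\varepsilon\,\frac HY\big(L+H+Y^{-1/2}\big).
\]
\end{lemma}

\begin{proof}
We use Parseval's identity, to which the constants do not contribute. Let $u$ be one of the cusp forms or Eisenstein series, with spectral parameter $t$ and coefficients $c(h)$. Put $\psi=\phi+\phi^*$. By \eqref{eq:laplace} and unfolding,
\[
\big(\tfrac54+t^2\big)\langle\cP_{\ell,\phi},u\rangle=\langle\cP_{\ell,\psi},u\rangle
=\sum_{h\ne0}\overline{c(h)}\int_0^\infty\psi\Big(\frac yY,\frac hH\Big)K_{it}(2\pi|h|y)\frac{dy}{y^{3/2}} .
\]
Inserting the Mellin--Barnes integral for $K_{it}$, we obtain, for any $\sigma>|\im t|$,
\begin{equation}\label{eq:MB}
\langle\cP_{\ell,\phi},u\rangle=\frac{Y^{-1/2}}{8\pi i(\frac54+t^2)}\int_{(\sigma)}\Gamma\Big(\frac{s+it}2\Big)\Gamma\Big(\frac{s-it}2\Big)\sum_{h\ne0}\frac{\overline{c(h)}\,\Phi(s,h/H)}{(\pi|h|Y)^{s}}\,ds .
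\end{equation}
Here $\Phi(s,\beta)=\int_0^\infty\psi(\alpha,\beta)\alpha^{-s-3/2}\,d\alpha$. For $0\le\sigma\le1$, both $\Phi$ and $\beta\,\partial_\beta\Phi$ are $O\big((1+|s|)^{-10}(1+|\beta|)^{-10}\big)$. It suffices to treat the terms with $h>0$.

Suppose first that $t$ is real, and take $\sigma=\varepsilon$. By Stirling's formula, the product of the gamma functions is $O((\cosh\pi t)^{-1/2})$, uniformly in $s$. We divide $h$ and $1+|t|$ into dyadic ranges, and apply Minkowski's inequality and Lemma \ref{lem:DI2}. The factor $(\frac54+t^2)^{-1}$ makes the sum over the ranges of $t$ converge. The real spectral parameters thus contribute to $\|\cP_{\ell,\phi}\|_\ell^2$ an amount
\[
\ll Y^{-1-2\varepsilon}\Big(\sum_{N\text{ dyadic}}\Big(N+\frac{N^{2+\varepsilon}}\ell\Big)^{1/2}\Big(1+\frac NH\Big)^{-10}\Big)^2\ll Y^{-\varepsilon}\,\frac HY\Big(1+\frac H\ell\Big).
\]
The sum of this over $\ell\le L$ is acceptable.

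Now let $u=u_j$ be exceptional, and take $\sigma=\theta_j+\varepsilon$. The gamma functions are then $O(1)$. With $S_j(N)=\sum_{1\le h\le N}c_j(h)$, partial summation shows that the terms $h>0$ in \eqref{eq:MB} contribute
\[
\ll Y^{-1/2-\varepsilon}\int_1^\infty(NY)^{-\theta_j}|S_j(N)|\Big(1+\frac NH\Big)^{-10}\frac{dN}N .
\]
Lemma \ref{lem:DI7} with $X=\max(1,(NY)^{-1/2})$ gives
\[
\sum_{\ell\le L}\ \sum_{u_j\text{ exceptional}}(NY)^{-2\theta_j}|S_j(N)|^2\ll(LN)^\varepsilon\big(L+N+Y^{-1/2}\big)N .
\]
Minkowski's inequality, applied to the integral over $N$, completes the proof.
\end{proof}

\section{The spacing of Heegner points}

The following lemma is where the different values of $k$ are compared with one another.

\begin{lemma}\label{lem:spacing}
For $L\ge1$ we have
\[
\sum_{\ell\le L}\|N_\ell\|_\ell^2\ll(KL)^\varepsilon\big(LK^{1/2}|\cK|+K|\cK|^2\big).
\]
\end{lemma}

\begin{proof}
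On expanding the square and unfolding, we see that $\|N_\ell\|_\ell^2$ is bounded by a constant times the number of $\Gamma_0(\ell)$-orbits of pairs $(v,v')\in\cV_\ell\times\cV_\ell$ with $\dist(z_v,z_{v'})\le2$. For such a pair, write $\Delta=\det v$, $\Delta'=\det v'$ and $t=\langle v,v'\rangle$. By \eqref{eq:pencil} we have $0<t\ll K$.

We group these orbits according to the $SL_2(\Z)$-orbit containing them. The first coefficient of $v\circ\gamma$ is the value of $v$ at the first column of $\gamma$, and taking the first column identifies $SL_2(\Z)/\Gamma_0(\ell)$ with $\mathbb P^1(\Z/\ell\Z)$. Hence the number of our $\Gamma_0(\ell)$-orbits inside the $SL_2(\Z)$-orbit of $(v,v')$ is at most the number of common roots of $v$ and $v'$ modulo $\ell$.

Consider first the pairs with $t^2\ne4\Delta\Delta'$. Since $\ell$ divides both $A$ and $A'$, we have
\[
\Delta\equiv-B^2,\qquad\Delta'\equiv-B'^2,\qquad t\equiv-2BB'\pmod\ell ,
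\]
and therefore $\ell\mid t^2-4\Delta\Delta'$. So for given $(\Delta,t,\Delta')$, only $O(K^\varepsilon)$ levels $\ell$ occur. Lemma \ref{lem:linnik} bounds the number of $SL_2(\Z)$-orbits, and Lemma \ref{lem:roots} bounds the number of common roots. For given $\Delta$ and $\Delta'$, the total over all $\ell\le L$ is
\[
\ll(KL)^\varepsilon\sum_{0<t\ll K}\sq(\gcd(\Delta,t,\Delta'))^2
\le(KL)^\varepsilon\sum_{g^2\mid\Delta}g^2\sum_{\substack{0<t\ll K\\ g^2\mid t}}1\ll(KL)^\varepsilon K .
\]
There are $|\cK|^2$ choices for $(\Delta,\Delta')$, which accounts for the second term in the lemma.

If $t^2=4\Delta\Delta'$, then $z_v=z_{v'}$ by \eqref{eq:pencil}, so $v$ and $v'$ are proportional. Fix $\Delta$, and let $g$ be the content of $v$, so that $g^2\mid\Delta$. By the usual bound for class numbers, $v$ lies in one of $O(K^{1/2+\varepsilon}/g)$ classes modulo $SL_2(\Z)$. The form $v'$ is an integer multiple of $v/g$ with $\det v'\ll\Delta$, so there are $O(g)$ choices for it. Thus there are $O(K^{1/2+\varepsilon})$ orbits of pairs under $SL_2(\Z)$. By Lemma \ref{lem:roots}, each of them contributes
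\[
\ll L^\varepsilon\sum_{\ell\le L}\gcd(\ell,\sq(\Delta))\ll(KL)^\varepsilon L .
\]
Summing over the $|\cK|$ values of $\Delta$ gives the first term.
\end{proof}

\section{Completion of the proof of Theorem \ref{thm:level}}

We insert Lemmas \ref{lem:poincare} and \ref{lem:spacing}, with $L=aQ$, into Lemma \ref{lem:cauchy}. This bounds the left side of \eqref{eq:level} by
\[
x^\varepsilon(HY)^{-1/2}\big(Q+H+Y^{-1/2}\big)^{1/2}\big(QK^{1/2}|\cK|+K|\cK|^2\big)^{1/2}.
\]
By \eqref{eq:HY} we have $(HY)^{-1/2}=x^{1/2}K^{-1/4}$ and $Y^{-1/2}\le D^{1/2}$. Also $H\le D^{1/2}$, since $D\le x^2$. This gives \eqref{eq:level}. \qed

\section{The main term}\label{sec:main}

\subsection{A smooth hyperbola identity}
Let $\kappa\ge0$ be a smooth function on $\R$ which vanishes exactly on $(-\infty,1/4]$. For $r_1,r_2\ge0$ put $S=1+r_1+r_2$ and
\[
\omega(r_1,r_2)=\frac{\kappa(1/S)}{\kappa(r_1/S)+\kappa(r_2/S)+\kappa(1/S)} .
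\]
The denominator is positive, since one of its three arguments is at least $1/3$. So $\omega$ is smooth and symmetric on $[0,\infty)^2$. It is supported on $r_1+r_2\le3$, and $\omega(0,0)=1$. The values of $\omega(u_1/u_3,u_2/u_3)$ at the three cyclic permutations of $(u_1,u_2,u_3)$ add up to $1$. Hence
\begin{equation}\label{eq:hyperbola}
\tau_3(N)=3\sum_{u_1u_2\mid N}\omega\Big(\frac{u_1^2u_2}N,\frac{u_1u_2^2}N\Big).
\end{equation}
Replacing the divisibility condition by its density along $f_k$ leads to the function
\begin{equation}\label{eq:Mk}
M_k(N)=3\sum_{u_1,u_2\ge1}\frac{\rho_k(u_1u_2)}{u_1u_2}\,\omega\Big(\frac{u_1^2u_2}N,\frac{u_1u_2^2}N\Big)
\end{equation}
of a real variable $N\ge1$.

\subsection{Evaluation of $M_k$}

\begin{lemma}\label{lem:mainterm}
For each $k>b^2$ there is a quadratic polynomial $p_k$, with coefficients $O(k^\varepsilon)$ and leading coefficient $C_k/2$, such that
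\[
M_k(N)=p_k(\log N)+O\big(k^{1/8+\varepsilon}N^{-1/12}\big).
\]
\end{lemma}

\begin{proof}
Consider the series
\[
Z(s_1,s_2)=\sum_{u_1,u_2\ge1}\frac{\rho_k(u_1u_2)}{u_1^{1+s_1}u_2^{1+s_2}},
\]
and let $\chi$ be the Kronecker symbol of $-\Delta_k$, which is not principal. For $p\nmid2a\Delta_k$ and $j\ge1$ we have $\rho_k(p^j)=1+\chi(p)$. For every $p$, completing the square gives $\rho_k(p^j)\ll p^{j/2}$. Therefore
\[
Z(s_1,s_2)=G(s_1,s_2)\prod_{i=1}^2\zeta(1+s_i)L(1+s_i,\chi),
\]
where the Euler product $G$ is holomorphic and $O(k^\varepsilon)$ for $\re s_1,\re s_2\ge-1/3$. In that region $Z^*(s_1,s_2)=s_1s_2Z(s_1,s_2)$ is holomorphic, and $Z^*(0,0)=C_k$. For $|\re s_i|\le1/3$, the convexity bound gives
\begin{equation}\label{eq:convexity}
Z^*(s_1,s_2)\ll k^\varepsilon\prod_{i=1}^2(1+|s_i|)^2\,k^{\frac12\max(0,-\re s_i)} .
\end{equation}

Integrating by parts, we see that the Mellin transform of $\omega$ is $\Omega(z_1,z_2)/(z_1z_2)$, where
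\[
\Omega(z_1,z_2)=\int_0^\infty\!\!\int_0^\infty\partial_1\partial_2\omega(r_1,r_2)\,r_1^{z_1}r_2^{z_2}\,dr_1\,dr_2 .
\]
This function is holomorphic for $\re z_1,\re z_2>-1$, decays rapidly in vertical strips, and satisfies $\Omega(0,0)=1$. We apply Mellin inversion to \eqref{eq:Mk}, with the variables $s=z_1+z_2$ and $z=z_1$. Writing $\Psi(s,z)=\Omega(z,s-z)Z^*(s+z,2s-z)$, we get
\[
M_k(N)=\frac3{2\pi i}\int_{(2\varepsilon)}N^sI(s)\,ds,\qquad
I(s)=\frac1{2\pi i}\int_{(\varepsilon)}\frac{\Psi(s,z)\,dz}{z(s-z)(s+z)(2s-z)} .
\]
We move the inner contour to $\re z=\frac1{12}+\varepsilon$, passing the poles at $z=s$ and $z=2s$. This gives
\[
I(s)=\frac{\Psi(s,s)}{2s^3}-\frac{\Psi(s,2s)}{6s^3}+I_0(s),
\]
where $I_0$ is the integral over the new line. It is holomorphic for $-\frac1{12}\le\re s\le2\varepsilon$.

Now move the outer contour to $\re s=-\frac1{12}$. By \eqref{eq:convexity}, each of the three terms is $O(k^{1/8+\varepsilon}(1+|s|)^{-2})$ on this line, which gives the stated error. The only pole is at $s=0$, where $I(s)=\frac13C_ks^{-3}+O(|s|^{-2})$. The residue of $3N^sI(s)$ is therefore a quadratic polynomial in $\log N$ with leading coefficient $C_k/2$. Its coefficients are $O(k^\varepsilon)$, by \eqref{eq:convexity} and Cauchy's estimates on a circle of radius $\varepsilon$.
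\end{proof}

The polynomial in Theorem \ref{thm:main} is defined by
\begin{equation}\label{eq:Pk}
P_k(y)=p_k(2y+\log a).
\end{equation}

\section{Proof of Theorem \ref{thm:main}}

We may assume that $\|W\|=1$. Choose a smooth function $w$, supported in $[1/2,2]$, with $\sum_{j\ge0}w(u/2^j)=1$ for $u\ge1$. We apply \eqref{eq:hyperbola} with $N=f_k(n)$, and use $w$ to localize $u_1\asymp Q$ and $u_2\asymp U$, where $Q$ and $U$ are powers of $2$. Writing $q=u_1$ and $d=u_1u_2$, we obtain
\begin{equation}\label{eq:decomp}
\sum_n\tau_3(f_k(n))W\Big(\frac nx\Big)=\int_0^\infty M_k(f_k(t))W\Big(\frac tx\Big)\,dt+3\sum_{Q,U}\mathcal E_k(Q,U).
\end{equation}
Here
\[
\mathcal E_k(Q,U)=\sum_q\ \sum_{d\equiv0\bmod q}\Big(\sum_{\substack{n\\ d\mid f_k(n)}}F(q,k,d,n)-\frac{\rho_k(d)}d\int_0^\infty F(q,k,d,t)\,dt\Big),
\]
with
\[
F(q,k,d,t)=w\Big(\frac qQ\Big)w\Big(\frac d{qU}\Big)W\Big(\frac tx\Big)\,\omega\Big(\frac{qd}{f_k(t)},\frac{d^2}{qf_k(t)}\Big).
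\]

Since $\omega$ is symmetric, we have $\mathcal E_k(Q,U)=\mathcal E_k(U,Q)$, so it suffices to consider $Q\le U$. The support of $\omega$ forces $QU^2\ll x^2$. With $D=QU$, it follows that
\begin{equation}\label{eq:ranges}
Q\ll x^{2/3},\qquad D\le(QU^2)^{2/3}\ll x^{4/3}.
\end{equation}

Regard $F$ as a function of the four real variables $q/Q$, $k/K$, $d/D$ and $t/x$, and multiply it by a fixed smooth cutoff in $k/K$ which equals $1$ on $[1,2]$. It is then supported in a fixed compact subset of $(0,\infty)^4$, and its partial derivatives are bounded. We separate the four variables by Fourier inversion. The factors depending on $q$ and $k$ have modulus $1$. The factors depending on $d$ and $t$, multiplied by fixed cutoffs, are admissible in Theorem \ref{thm:level}, with norms growing polynomially in the Fourier variables. This growth is absorbed by the decay of the Fourier transform, after increasing $m$. By Theorem \ref{thm:level} and \eqref{eq:ranges}, we conclude that
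\[
\sum_{k\in\cK}|\mathcal E_k(Q,U)|\ll x^{5/6+\varepsilon}\big(x^{2/3}|\cK|+K^{1/2}|\cK|^2\big)^{1/2}
\ll x^{\varepsilon}\big(x^{7/6}|\cK|^{1/2}+x^{5/6}K^{1/4}|\cK|\big).
\]
There are $O(\log^2x)$ pairs $(Q,U)$, so the last term of \eqref{eq:decomp} is acceptable.

Finally, for $t\asymp x$ and $k\le2x$ we have $\log f_k(t)=2\log t+\log a+O(1/x)$. By Lemma \ref{lem:mainterm} and \eqref{eq:Pk}, the integral in \eqref{eq:decomp} equals
\[
\int_0^\infty P_k(\log t)W\Big(\frac tx\Big)\,dt+O\big(x^{5/6+\varepsilon}K^{1/8}\big).
\]
Summed over $k\in\cK$, this error is dominated by the second term in \eqref{eq:main}. The proof is complete. \qed

\end{document}
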